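# Meeting time distributions in Bernoulli maps with a neutral fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The meeting time of two orbits is the time between successive approaches within distance $\epsilon$. For linear $(p_1,\dots,p_k)$-Bernoulli maps its normalized distribution has an exponential tail with exponent $\sum_l p_l(1-p_l)$. We determine the limiting distribution for nonlinear Bernoulli maps that may have a neutral fixed point, $F(x)\approx x+cx^{1+\gamma}$, of any order $\gamma$. The exponent has an explicit positive limit for $\gamma<1/2$ and vanishes for $\gamma\ge1/2$. After a change of time scale the exponential law survives up to and including $\gamma=1$. It fails for $\gamma>1$, where we find the limit in closed form. We also obtain the limiting law of the first meeting for every $\gamma$.

## 1. Introduction

Two typical orbits of a chaotic map come close to each other again and again, although each approach is soon undone by the instability of the dynamics. The statistics of these encounters describe a pair of orbits much as recurrence times describe a single one.

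Akaishi, Hirata, Yamamoto and Shudo [1] called the time between two successive $\epsilon$-approaches the meeting time. For the linear $(p_1,\dots,p_k)$-Bernoulli map they found that this time, divided by its average, has a tail proportional to $e^{-\alpha\tau}$ with $\alpha=\sum_lp_l(1-p_l)$. For unequal weights their derivation relies on a periodic orbit approximation. They also observed numerically that meeting times and recurrence times behave very differently in systems with sticky regions.

For uniformly expanding maps the problem is well understood. Coelho and Collet [2] had already proved that close approaches converge to a marked Poisson process. Later work treats coupled maps, several orbits and orbits of different maps [3–6], and identifies $\alpha$ as the extremal index of the diagonal.

Less is known for intermittent maps. Haydn's criterion for visits to null sets [7] allows non-uniform expansion. It requires correlations that decay faster than $1/n$, which excludes $\gamma\ge1/2$. Rousseau and Todd [8] obtained the almost sure exponent of the shortest distance between two orbit segments, whose points need not be simultaneous. Bruin and Oprocha [9] studied which typical tuples of orbits approach and separate, without limit laws. Visits of a single orbit to the neutral point are treated in [10–12].

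In this paper we find the meeting time distribution for every order of tangency. Three features of the uniformly expanding case are lost as $\gamma$ grows. The invariant density ceases to be square integrable at $\gamma=1/2$. The invariant measure becomes infinite at $\gamma=1$. For large $\gamma$ the product system is not even recurrent [9]. We therefore use no mixing rate for the product system, and count instead the instants at which one orbit is reinjected next to the other. To our knowledge the results are new for all $\gamma>0$.

Section 2 gives the definitions and results, and section 3 the symbolic description. Section 4 treats the exponential regime and section 5 the remaining cases. Section 6 contains concluding remarks.

## 2. The meeting time and its limiting laws

### 2.1. Definitions

Let $X=[0,1)$, let $F:X\to X$, and put $G=F\times F$. Write $x_n=F^n(x)$, $y_n=F^n(y)$ and $R_\epsilon=\{(x,y):|x-y|<\epsilon\}$. Let $0\le n^{(0)}<n^{(1)}<\cdots$ be the times at which $(x_n,y_n)\in R_\epsilon$. The meeting times are $T^{(i)}=n^{(i+1)}-n^{(i)}$, and the *first meeting* is $n_\epsilon=n^{(0)}$.

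The distribution $m_\epsilon$ of [1], and its version conditioned on an actual separation, are

$$
m_\epsilon(T)=\lim_{l\to\infty}\frac{\#\{i<l:T^{(i)}=T\}}{l},\qquad
m^*_\epsilon(T)=\lim_{l\to\infty}\frac{\#\{i<l:T^{(i)}=T\}}{\#\{i<l:T^{(i)}\ge2\}}\quad(T\ge2). \tag{1}
$$

We put $\alpha_\epsilon=1-m_\epsilon(1)$ and denote the average of the $T^{(i)}$ by $\overline T_\epsilon$.

### 2.2. The maps

Let $k\ge2$ and $0=S_0<\dots<S_k=1$. We assume that $F$ maps each $I_a=[S_a,S_{a+1})$ increasingly onto $X$. Each branch extends to a $C^1$ map on the closed interval, which is $C^2$ with $F'>1$ away from the point $0$. At $0$ one of the following holds:

- $\gamma=0$: the branch is $C^2$ up to $0$ and $F'(0)>1$.
- $\gamma>0$: $F'(0)=1$ and $F''(x)\sim c\gamma(1+\gamma)x^{\gamma-1}$ with $c>0$, so that $F(x)-x\sim cx^{1+\gamma}$.

The class contains the linear Bernoulli maps, the Pomeau–Manneville maps $x+x^{1+\gamma}\bmod 1$, and the maps of [13].

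There is an invariant measure $\mu=h\,dx$, which is finite exactly when $\gamma<1$. We normalize it by $\mu(X)=1$ for $\gamma<1$, and by $\mu(Y)=1$ for $\gamma\ge1$, where $Y=[S_1,1)$. For $\gamma>0$ the limit $A=\lim_{x\to0}x^\gamma h(x)$ exists and is positive. For $\gamma<1$ put

$$
\kappa=2\int_0^1h^2\Big(1-\frac1{F'}\Big)dx. \tag{2}
$$

This is positive and finite, even when $h\notin L^2$.

### 2.3. Results

Below, $\mathcal E$ is an exponential variable of mean one, $\Rightarrow$ is convergence in law as $\epsilon\to0$, and $\mathrm B$ is the beta function.

**Theorem 1.** *For $0<\epsilon<S_1$ the limits (1) exist for Lebesgue almost every pair and do not depend on the pair. Moreover $m^*_\epsilon$ is a probability distribution. Let $T_\epsilon$ have this distribution.*

*(a) If $0\le\gamma<1$, then $\kappa\epsilon T_\epsilon\Rightarrow\mathcal E$ and $\overline T_\epsilon\sim\alpha_\epsilon/(\kappa\epsilon)$, where*

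$$
\alpha_\epsilon\sim
\begin{cases}
\alpha:=1-\dfrac{\int h^2/F'}{\int h^2} & (\gamma<1/2),\\[3mm]
\dfrac{\kappa}{2A^2\log(1/\epsilon)} & (\gamma=1/2),\\[3mm]
\dfrac{(1-\gamma)\,\kappa}{A^2\,\mathrm B(1-\gamma,2\gamma-1)}\,\epsilon^{2\gamma-1} & (1/2<\gamma<1).
\end{cases} \tag{3}
$$

*(b) If $\gamma=1$, then $\alpha_\epsilon=0$ and $c\epsilon T_\epsilon/\log(1/\epsilon)\Rightarrow\mathcal E$.*

*(c) If $\gamma>1$, then $\alpha_\epsilon=0$ and $c\gamma\epsilon^\gamma T_\epsilon$ converges in law to a variable that is at least $1$ and has Laplace transform*

$$
\Big(1+\lambda\int_0^1e^{\lambda(1-v)}v^{-1/\gamma}\,dv\Big)^{-1}. \tag{4}
$$

For $\gamma<1/2$, part (a) gives $\sum_{T>\tau\overline T_\epsilon}m_\epsilon(T)\to\alpha e^{-\alpha\tau}$ for $\tau>0$. For a linear map $h=1$, so $\alpha=\sum_lp_l(1-p_l)$, which is the result of [1].

The first meeting requires one more object when $\gamma>1$. Let $\Pi$ be a Poisson process of unit intensity on $[0,\infty)^2$, with atoms $(s_i,u_i)$. Then $\sigma(s)=\sum_{s_i\le s}u_i^{-\gamma}$ is a stable subordinator of index $1/\gamma$. For each atom $(s,u)$ put

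$$
U(t)=(\sigma(s)-t)^{-1/\gamma}\qquad\text{for }\sigma(s-)\le t<\sigma(s). \tag{5}
$$

Thus $U$ starts at $u$, follows $\dot U=U^{1+\gamma}/\gamma$ to infinity, and is then reinjected. With $U'$ an independent copy, define

$$
\Theta_\gamma=\inf\{t>0: U(t)\text{ and }U'(t)\text{ are defined and }|U(t)-U'(t)|<1\}.
$$

**Theorem 2.** *Let $(x,y)$ have any absolutely continuous law on $X^2$, and put*

$$
N=\frac1{\kappa\epsilon}\ \ (\gamma<1),\qquad N=\frac{\log(1/\epsilon)}{4c\epsilon}\ \ (\gamma=1),\qquad N=\frac1{c\gamma\epsilon^\gamma}\ \ (\gamma>1). \tag{6}
$$

*Then $n_\epsilon/N\Rightarrow\mathcal E$ for $\gamma\le1$, and $n_\epsilon/N\Rightarrow\Theta_\gamma$ for $\gamma>1$. The variable $\Theta_\gamma$ is almost surely finite and satisfies $\mathbb P(\Theta_\gamma\le t)\asymp t^{1/\gamma}$ as $t\to0$. In particular it is not exponential.*

## 3. Symbolic description

Unless stated otherwise, $\mathbb P$ is Lebesgue measure on $X^2$. The letter $C$ denotes constants that depend only on $F$.

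### 3.1. Digits and excursions

Define digits $a_n,b_n$ by $x_n\in I_{a_n}$ and $y_n\in I_{b_n}$. Let $f_a$ be the inverse branches of $F$. For a word $w=w_1\cdots w_n$ put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $I_w=f_w(X)$. Let $\|w\|$ be the number of non-zero digits in $w$, and call $w$ *complete* if its last digit is non-zero.

We say that $x$ *lands* at time $n+1$ if $a_n\neq0$. Put $z_0=x$, and let $z_1,z_2,\dots$ be the successive landing points. They form an orbit of the jump map $F_*$, whose inverse branches are $f_0^jf_a$ with $j\ge0$, $a\ge1$.

The *excursion* from $z_j$ lasts until the next landing, and the orbit increases during it. Its duration is $\varphi(z_j)$, where

$$
\{\varphi>l\}=[0,\xi_l),\qquad \xi_l=f_0^l(1).
$$

For $\gamma=0$ the $\xi_l$ decay exponentially. For $\gamma>0$ we have $\xi_l\sim(c\gamma l)^{-1/\gamma}$, and so $\varphi(z)\sim z^{-\gamma}/(c\gamma)$ as $z\to0$.

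We use four classical facts; see Appendix A. Let $\mathcal C$ be the convex class of probability densities whose logarithm is Lipschitz with a suitable constant $C_0$. Its members are uniformly bounded above and below.

**(F1)** There is $\theta<1$ with $|I_w|\le\theta^{\|w\|}$ for all $w$. Suppose $x$ has a density in $\mathcal C$. Given that its first $n$ digits form a prescribed complete word, $x_n$ has a density in $\mathcal C$. In particular $|I_{vu}|\le C|I_v|\theta^{\|u\|}$ for complete $v$.

**(F2)** $F_*$ has an invariant density $g\in\mathcal C$. If $z_0$ has a density in $\mathcal C$, then $z_j$ has density $g\,(1+O(\theta_1^j))$ uniformly, for some $\theta_1<1$.

**(F3)** We have $h=\mu(Y)\sum_{j\ge0}(g\circ f_0^j)(f_0^j)'$. This function is continuous on $(0,1]$ and bounded below. It is bounded if $\gamma=0$. The functions $h_a=(h\circ f_a)f_a'$ satisfy $\sum_ah_a=h$ and $\sum_{a\ge1}h_a=\mu(Y)g$.

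**(F4)** $F$ is conservative and exact, and $G$ is exact. Hence $G$ is ergodic, and any two absolutely continuous laws merge in total variation under $G^n$.

Since $1\le Ch$ and $h$ is invariant,

$$
\text{the density of }y_n\text{ is at most }Ch\text{ for all }n. \tag{7}
$$

It suffices to prove Theorem 2 for $\mathbb P$. Indeed, for fixed $m$ we have $n_\epsilon=m+n_\epsilon\circ G^m$ outside an event whose probability tends to zero with $\epsilon$. We can then let $m\to\infty$ and use (F4).

### 3.2. Three lemmas

The proofs are in Appendix B. Let $V_n(x)$ be the number of non-zero digits among $a_0,\dots,a_{n-1}$. Put $\beta(\ell)=\ell$, $\ell/\log(1+\ell)$ or $\ell^{1/\gamma}$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. By (6), $\epsilon\beta(tN)$ tends to a constant times $t$ if $\gamma\le1$, and to a constant times $t^{1/\gamma}$ if $\gamma>1$.

**Lemma 1.** *Given all earlier digits, the expected number of non-zero digits of $x$ in a time window of length $\ell\geq1$ is at most $C\beta(\ell)$. Also $\mathbb EV_\ell^2\le C\beta(\ell)^2$. If $\gamma=1$, then in probability*

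$$
\frac1{m\log m}\sum_{j<m}\varphi(z_j)\to\frac{g(0)}c,\qquad\text{and hence}\qquad\epsilon V_{\lfloor tN\rfloor}\to\frac t{4g(0)}. \tag{8}
$$

**Lemma 2.** *Let $\gamma\ge1$. Let $\psi(x,y)$ be a bounded Borel function that vanishes for $x<\delta_0$, where $\delta_0>0$. Suppose that $\psi(x,y)\to\psi_0(x)$ as $y\to0$ for almost every $x$. Then, for almost every pair,*

$$
\frac1{V_n(x)}\sum_{j<n}\psi(x_j,y_j)\to\int\psi_0\,d\mu .
$$

**Lemma 3.** *Let $\gamma>0$, and let $z_0$ have a density in $\mathcal C$, which may depend on $\epsilon$. Then $\Pi_\epsilon=\{(g(0)\epsilon j,\,z_j/\epsilon):j\ge0\}\Rightarrow\Pi$.*

*If $\gamma>1$, every sequence $\epsilon\to0$ has a subsequence and a coupling for which the following holds almost surely. We have $\Pi_\epsilon\to\Pi$, and the excursion corresponding to an atom $(s,u)$ starts at time $(\sigma(s-)+o(1))N$ and lasts $(u^{-\gamma}+o(1))N$.*

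### 3.3. New meetings

No branch contracts, so two orbits can enter $R_\epsilon$ only from different branches. Define

$$
M_n=\{a_n\ne b_n,\ |x_{n+1}-y_{n+1}|<\epsilon\}.
$$

If $|x-y|\ge\epsilon$, then $n_\epsilon-1$ is the first $n$ for which $M_n$ occurs.

Let $\mathcal G_n$ be the $\sigma$-field generated by the whole of $y$ and by $a_0,\dots,a_n$. By (F1) and independence,

$$
\text{on }\{a_n\ne0\},\text{ the conditional density of }x_{n+1}\text{ given }\mathcal G_n\text{ belongs to }\mathcal C. \tag{9}
$$

The same holds with $x$ and $y$ exchanged. If $a_n\ne b_n$, at least one of the two digits is non-zero. Lemma 1 therefore gives, for a window $J$ of length $\ell$ and a Borel set $W\subset\mathbb R$,

$$
\sum_{n\in J}\mathbb P(a_n\ne b_n,\ x_{n+1}-y_{n+1}\in W)\le C|W|\,\beta(\ell). \tag{10}
$$

## 4. The exponential regime

For $\gamma<1$ we first record the identity

$$
\kappa=4\sum_{a>b}\int_0^1h_ah_b\,dz. \tag{11}
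$$

The right side is finite and positive, because $h_a$ is bounded and continuous for $a\ge1$ and $h_b\in L^1$. To prove (11), use $2\sum_{a>b}h_ah_b=h^2-\sum_ah_a^2$ and change variables. As $\delta\to0$,

$$
\int_\delta^1\Big(h^2-\sum_ah_a^2\Big)=\int_\delta^1h^2\Big(1-\frac1{F'}\Big)-\int_{f_0(\delta)}^\delta\frac{h^2}{F'}+O(\delta).
$$

The last integral is $O(\delta^{1-\gamma})$, and (11) follows.

### 4.1. The first meeting for $\gamma\le1$

We use a block factorization, as is customary for hitting times [14]. Fix $t\ge0$ and $0<\delta<1$. Put

$$
m=\lfloor tN\rfloor,\qquad J=[m,\lfloor(t+\delta)N\rfloor),\qquad Z=\sum_{n\in J}1_{M_n}.
$$

Let $\mathcal F_m$ be generated by the digits $a_j,b_j$ with $j<m$.

**Step 1: $\mathbb E[Z\mid\mathcal F_m]\to\delta$ in $L^1$.** For small fixed $\eta>\epsilon$ put

$$
\Phi_\eta(x,y)=\eta^{-1}\,1\{a_0>b_0,\ 0\le F(x)-F(y)<\eta\}.
$$

The densities in $\mathcal C$ are uniformly bounded and uniformly Lipschitz. Hence (9) gives

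$$
\big|\mathbb P(M_n,\,a_n>b_n\mid\mathcal G_n)-2\epsilon\,\mathbb E[\Phi_\eta(x_n,y_n)\mid\mathcal G_n]\big|
\le C\epsilon\,1\{a_n\ne0\}\big(\eta+1\{y_{n+1}\notin[\epsilon,1-\eta]\}\big). \tag{12}
$$

By (7), $\mathbb P(y_{n+1}>1-\eta)\le C\eta$.

We claim that $\mathbb P(y_{n+1}<\epsilon)\to0$ uniformly in $n\in J$. On this event the current excursion of $y$ began in $[0,\epsilon)$. For any $\delta'>0$, one of the following three cases occurs.

- It is the initial excursion. This has probability at most $\epsilon$.
- It began with a landing in the last $\delta'N$ steps. This has probability at most $C\epsilon\beta(\delta'N)\le C\delta'+o(1)$.
- It began with a landing and lasts longer than $\delta'N$. This has probability at most $C\beta((t+\delta)N)\,\xi_{\lfloor\delta'N\rfloor}$. The bound tends to zero because $\xi_{\lfloor\delta'N\rfloor}=o(\epsilon)$ for $\gamma\le1$.

The claim follows. By independence and Lemma 1, the sum over $J$ of the right side of (12) has expectation at most $C\eta+o(1)$.

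Next we show that

$$
2\epsilon\sum_{n\in J}\Phi_\eta(x_n,y_n)\to\delta\chi_\eta\quad\text{in }L^1,\qquad\text{where }\lim_{\eta\to0}\chi_\eta=\tfrac12. \tag{13}
$$

For $\gamma<1$, Birkhoff's theorem for $G$ gives the convergence, with

$$
\chi_\eta=\frac2\kappa\sum_{a>b}\int_0^1h_b(z)\,\frac1\eta\int_z^{\min(z+\eta,1)}h_a(z')\,dz'\,dz.
$$

This tends to $1/2$ by (11).

For $\gamma=1$, apply Lemma 2 with $\psi=\Phi_\eta$ and $\psi_0=\eta^{-1}1\{x\in Y,\,F(x)<\eta\}$. By (F3), $\int\psi_0\,d\mu=\eta^{-1}\int_0^\eta g$. Together with (8) this gives convergence in probability, with $\chi_\eta=(2g(0)\eta)^{-1}\int_0^\eta g\to1/2$. The convergence holds in $L^1$ because $\Phi_\eta\le\eta^{-1}1_Y(x)$ and $\epsilon V_{\lfloor(t+\delta)N\rfloor}$ is bounded in $L^2$.

Since $\mathcal F_m\subset\mathcal G_n$ for $n\in J$, we can condition (12) and (13) on $\mathcal F_m$. Add the symmetric contribution of $b_n>a_n$ and let $\eta\to0$. This completes Step 1.

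**Step 2: $\limsup_{\epsilon\to0}\mathbb E[Z(Z-1)]\le C\delta^2$.** We sum $\mathbb P(M_n\cap M_{n'})$ over $n<n'$ in $J$. By symmetry it is enough to treat $a_{n'}>b_{n'}$.

In that case the word $v=a_{n+1}\cdots a_{n'}$ is complete and differs from the corresponding word of $y$. Hence the following $\mathcal G_{n'}$-measurable event occurs:

$$
Q_{n,n'}=\{a_n\ne b_n,\ a_{n'}\ne0,\ y_{n+1}\notin I_v,\ \operatorname{dist}(y_{n+1},I_v)<\epsilon\}.
$$

By (9) at time $n'$, the probability in question is at most $C\epsilon\,\mathbb P(Q_{n,n'})$. We split $\epsilon\sum\mathbb P(Q_{n,n'})$ into three parts.

*(i) $|I_v|\le\epsilon$.* Let $n''>n$ be the first index such that $a_{n+1}\cdots a_{n''}$ is complete and its cylinder has length at most $\epsilon$. Then $n''\le n'$, and this cylinder is also at distance less than $\epsilon$ from $y_{n+1}$.

The latter event is determined at the stopping time $n''$, and it implies $|x_{n+1}-y_{n+1}|<2\epsilon$. Given $\mathcal G_{n''}$, the expected number of $n'\in J$ with $n'\ge n''$ and $a_{n'}\ne0$ is at most $C\beta(\delta N)$. By (10), this part is at most $C(\epsilon\beta(\delta N))^2\le C\delta^2+o(1)$.

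*(ii) $|I_v|>\epsilon$ and $a_n=0$.* Here $b_n\ne0$, and we condition on $x$ and $b_0,\dots,b_n$. Since $|I_v|\le\theta^{\|v\|}$, at most $C\log(1/\epsilon)$ indices $n'$ are possible. For each of them $y_{n+1}$ must lie in a prescribed set of length at most $2\epsilon$. By (9) with $x$ and $y$ exchanged, this part is at most $C\epsilon^2\log(1/\epsilon)\beta(\delta N)$, which tends to zero.

*(iii) $|I_v|>\epsilon$ and $a_n\ne0$.* Condition on $\mathcal G_n$. By (9), the sum over $n'$ is at most $C\sum_v|I_v|$. Here $v$ runs over the complete words with $|I_v|>\epsilon$, $y_{n+1}\notin I_v$ and $\operatorname{dist}(y_{n+1},I_v)<\epsilon$.

Each such interval contains $y_{n+1}+\epsilon$ or $y_{n+1}-\epsilon$, so the intervals form two nested chains. By (F1) their total length is at most $C\Lambda_\epsilon(y_{n+1})$, where $\Lambda_\epsilon$ is the largest of the lengths (zero if there are none).

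For $\eta>0$ only finitely many complete words have $|I_v|>\eta$, and their endpoints are positive. The inequality $\Lambda_\epsilon(y_{n+1})>\eta$ forces $y_{n+1}$ to be within $\epsilon$ of one of these endpoints. By (7), it follows that $\sup_n\mathbb E\Lambda_\epsilon(y_{n+1})\to0$. Since $y$ is independent of $a_n$, this part is $o(\epsilon\beta(\delta N))=o(1)$.

This completes Step 2.

**Step 3: factorization.** Let $\Omega_t$ be the event that no $M_n$ with $n<m$ occurs. We approximate it by an event $\tilde\Omega\in\mathcal F_m$. Nothing is needed if $t=0$. Otherwise take $0<\delta'<t$ and put $m_0=\lfloor(t-\delta')N\rfloor$.

For $n<m_0$, modify $M_n$ by replacing $x_{n+1}$ and $y_{n+1}$ with the left endpoints of $I_{a_{n+1}\cdots a_{m-1}}$ and $I_{b_{n+1}\cdots b_{m-1}}$. Let $\tilde\Omega$ be the event that none of these modified events occurs.

By Birkhoff's theorem or (8), with probability tending to one both orbits have at least $2\log\epsilon/\log\theta$ non-zero digits in $[m_0,m)$. In that case the replacements move each point by at most $\epsilon^2$.

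Apply (10) twice: on $[m_0,m)$ with $W=(-\epsilon,\epsilon)$, and on $[0,m_0)$ with $W=\{u:\big||u|-\epsilon\big|\le2\epsilon^2\}$. This gives

$$
\mathbb P(\Omega_t\triangle\tilde\Omega)\le C\delta'+o(1).
$$

Since $0\le Z-1\{Z\ge1\}\le Z(Z-1)$, Steps 1 and 2 give

$$
\mathbb P(\tilde\Omega,\,Z\ge1)=\delta\,\mathbb P(\tilde\Omega)+O(\delta^2)+o(1).
$$

Letting $\epsilon\to0$ and then $\delta'\to0$, we obtain

$$
\limsup_{\epsilon\to0}\big|\mathbb P(\Omega_{t+\delta})-(1-\delta)\mathbb P(\Omega_t)\big|\le C\delta^2.
$$

Divide $[0,t]$ into $l$ equal steps and let $l\to\infty$. Then $\mathbb P(\Omega_t)\to e^{-t}$, which proves Theorem 2 for $\gamma\le1$. $\square$

### 4.2. The meeting time distribution for $\gamma<1$

The map $G$ is ergodic for the probability measure $\mu^2=\mu\times\mu$. By the theorems of Birkhoff and Kac, $m_\epsilon$ is the law of the return time $T$ to $R_\epsilon$, and $\overline T_\epsilon=1/\mu^2(R_\epsilon)$.

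We use the standard identity between hitting and return times [15]:

$$
q(n):=\mu^2(n_\epsilon=n)=\mu^2(R_\epsilon\cap\{T>n\}).
$$

It shows that $q$ is non-increasing, that $\alpha_\epsilon=q(1)/q(0)$, and that $\mathbb P(T_\epsilon>n)=q(n)/q(1)$ for $n\ge1$.

Theorem 2 gives $\sum_{n>tN}q(n)\to e^{-t}$. By monotonicity, $Nq(\lfloor tN\rfloor)\to e^{-t}$ for every $t>0$.

Next, $q(1)=\mu^2(M_0)-\mu^2(M_0\cap R_\epsilon)$. The second term is $O(\epsilon^2)$, because both points must be within $\epsilon$ of some $S_a$ with $1\le a<k$. Dominated convergence and (11) give

$$
\mu^2(M_0)=2\sum_{a>b}\iint_{|z-z'|<\epsilon}h_a(z')h_b(z)\,dz'dz\sim\kappa\epsilon .
$$

Thus $q(1)\sim1/N$. It follows that $\mathbb P(T_\epsilon>tN)\to e^{-t}$ and $\overline T_\epsilon\sim\alpha_\epsilon/(\kappa\epsilon)$.

It remains to evaluate

$$
q(0)=2\int_0^\epsilon\!\int_0^{1-s}h(z)h(z+s)\,dz\,ds.
$$

As $s\to0$, the inner integral is asymptotic to

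- $\int h^2$ for $\gamma<1/2$;
- $A^2\log(1/s)$ for $\gamma=1/2$;
- $A^2\,\mathrm B(1-\gamma,2\gamma-1)\,s^{1-2\gamma}$ for $\gamma>1/2$.

The last two cases follow from $h(z)\sim Az^{-\gamma}$. Integrating in $s$ gives (3), and Theorem 1(a) is proved. $\square$

## 5. Maps with infinite invariant measure

### 5.1. The meeting time distribution for $\gamma\ge1$

Fix $\epsilon<S_1$ and put $D=[f_0(\epsilon),\epsilon)$. For $T\ge2$, let $D_T\subset D$ be the set of points whose first return to $[0,\epsilon)$ takes time $T$. By recurrence, $\sum_T\mu(D_T)=\mu(D)$.

Let $\psi$ be the indicator of the pairs in $R_\epsilon$ with $x>y$ and return time $T$. It vanishes for $x<f_0(\epsilon)$, since then $G(x,y)\in R_\epsilon$. As $y\to0$, the points $y_0,\dots,y_T$ all tend to $0$. Hence $\psi(x,y)\to1_{D_T}(x)$ for almost every $x$.

Apply Lemma 2 to $\psi$, and again with $x$ and $y$ exchanged. The number of meeting times equal to $T$ that begin before time $n$ is then

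$$
(\mu(D_T)+o(1))\,(V_n(x)+V_n(y)).
$$

The same argument applies to the pairs of $R_\epsilon$ that leave it in one step. It counts all meeting times that are at least $2$, with $D$ in place of $D_T$. Therefore

$$
m^*_\epsilon(T)=\mu(D_T)/\mu(D). \tag{14}
$$

Now apply Lemma 2 to $1\{\delta\le x<\epsilon,\ y<\delta\}$ and to its reflection. The total number of meetings before time $n$ is at least $(\mu([\delta,\epsilon))+o(1))(V_n(x)+V_n(y))$. Since $\mu([\delta,\epsilon))\to\infty$ as $\delta\to0$, we conclude that $m_\epsilon(1)=1$.

We now let $\epsilon\to0$ in (14). Give $z_0$ the law $\mu|_D/\mu(D)$. Orbits increase during excursions, so

$$
T_\epsilon=\varphi(z_0)+\sum_{1\le i<i_*}\varphi(z_i),\qquad i_*=\min\{i\ge1:z_i<\epsilon\}.
$$

Here $\varphi(z_0)\sim\epsilon^{-\gamma}/(c\gamma)$ uniformly on $D$.

The intervals $f_0^j(D)$ tile $(0,\epsilon)$, and $F_*\circ f_0=F_*$. By (F3), the law of $z_1$ is therefore the $F_*$-image of the normalized restriction of $g$ to $[0,\epsilon)$. Replacing $\epsilon$ here by the largest $\xi_l\le\epsilon$ changes the law by $o(1)$ in total variation. By (F1) and convexity, the resulting density is in $\mathcal C$. Thus Lemma 3 applies to $z_1,z_2,\dots$.

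For $\gamma=1$, Lemma 3 gives $g(0)\epsilon i_*\Rightarrow\mathcal E$. The weak law (8) holds uniformly for initial densities in $\mathcal C$, because they are bounded. By monotonicity it also holds uniformly for $\epsilon m$ in compact subsets of $(0,\infty)$. Hence, in probability,

$$
T_\epsilon=(g(0)/c+o(1))\,i_*\log(1/\epsilon).
$$

This proves Theorem 1(b).

For $\gamma>1$, Lemma 3 gives $T_\epsilon/N\Rightarrow1+\sigma(s_*-)$, where $s_*$ is the first coordinate of the first atom with $u<1$. The variable $s_*$ is exponential with mean one, and it is independent of the atoms with $u\ge1$. The Laplace transform of the limit is therefore

$$
\frac{e^{-\lambda}}{1+\int_1^\infty(1-e^{-\lambda u^{-\gamma}})\,du}=\frac{e^{-\lambda}}{e^{-\lambda}+\lambda\int_0^1e^{-\lambda v}v^{-1/\gamma}dv}.
$$

The equality follows by substituting $v=u^{-\gamma}$ and integrating by parts. This is (4), and Theorem 1(c) is proved. $\square$

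Up to the shift by $1$, the limit is Lamperti's law for the wait until a long excursion [16]. The corresponding single-orbit hitting laws are due to Zweimüller [11] and, for a model with $\gamma=1$, to Collet, Galves and Schmitt [10]. The new step here is the reduction (14).

### 5.2. The first meeting for $\gamma>1$

We use the following standard properties of stable subordinators [17]. A fixed time $t>0$ almost surely lies in the interior of one of the intervals in (5). The variable $U(t)$ has a density, and it has the same law as $t^{-1/\gamma}U(1)$.

Take independent couplings from Lemma 3 for the two orbits. Suppose that $n/N\to t$, where $t$ is interior to an interval of $U'$. The remaining duration of the excursion of $y$ then satisfies $\varphi(y_n)/N\to U'(t)^{-\gamma}$. Hence

$$
y_n/\epsilon\to U'(t). \tag{15}
$$

For $K>1$, let $n_\epsilon^K$ be the first time at which one orbit lands in $[0,K\epsilon)$ within distance $\epsilon$ of the other. Let $\Theta^K$ be the first time at which $U$ or $U'$ starts an excursion below $K$ within distance $1$ of the other. The difference $|U-U'|$ cannot decrease while both processes stay in their current excursions. Therefore $\Theta^K\downarrow\Theta_\gamma$ as $K\to\infty$.

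In a bounded time interval only finitely many excursions start below $K$. By independence, each of their starting times is almost surely interior to an interval of the other process. Moreover $|U-U'|\ne1$ at each of these times. Thus (15) gives $n^K_\epsilon/N\Rightarrow\Theta^K$.

It remains to remove the truncation. The first meeting occurs at time $0$ or at a landing. If that landing is not below $K\epsilon$, the other orbit is above $(K-1)\epsilon$. By (9) and independence,

$$
\mathbb P(n_\epsilon\le tN,\ n_\epsilon<n^K_\epsilon)\le2\epsilon+C\epsilon\sum_{1\le n\le tN}\mathbb P(a_{n-1}\ne0)\,\mathbb P(y_n>(K-1)\epsilon). \tag{16}
$$

By Lemma 1, the terms with $n\le\delta N$ contribute at most $C\delta^{1/\gamma}+o(1)$. For the other terms, use (15) along subsequences on which $n/N$ converges, together with the scaling of $U$:

$$
\limsup_{\epsilon\to0}\ \max_{\delta N\le n\le tN}\mathbb P(y_n>(K-1)\epsilon)\le\mathbb P(U(\delta)\ge K-1).
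$$

The upper limit of (16) is thus at most $C\delta^{1/\gamma}+Ct^{1/\gamma}\,\mathbb P(U(\delta)\ge K-1)$. Letting $K\to\infty$ and then $\delta\to0$ proves that $n_\epsilon/N\Rightarrow\Theta_\gamma$.

Finally, (10) gives $\mathbb P(\Theta_\gamma\le t)\le Ct^{1/\gamma}$. In the other direction,

$$
\mathbb P(\Theta_\gamma\le t)\ge\mathbb P(|U(t)-U'(t)|<1)=\mathbb P(|U(1)-U'(1)|<t^{1/\gamma}).
$$

The right side tends to $1$ as $t\to\infty$. For small $t$ it is at least $C^{-1}t^{1/\gamma}$. To see this, cut a bounded interval of positive probability into pieces shorter than $t^{1/\gamma}$ and apply the Cauchy–Schwarz inequality. Theorem 2 is proved. $\square$

## 6. Conclusions and discussion

We have determined the meeting time statistics of Bernoulli maps with a fixed point of any order of tangency.

| order | exponent $\alpha_\epsilon$ | time scale | law of $T_\epsilon$ | law of $n_\epsilon$ |
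|---|---|---|---|---|
| $0\le\gamma<1/2$ | $\to\alpha>0$ | $1/\epsilon$ | exponential | exponential |
| $1/2\le\gamma<1$ | $\to0$ | $1/\epsilon$ | exponential | exponential |
| $\gamma=1$ | $0$ | $\log(1/\epsilon)/\epsilon$ | exponential | exponential, four times faster |
| $\gamma>1$ | $0$ | $\epsilon^{-\gamma}$ | equation (4) | $\Theta_\gamma$ |

The two thresholds have different meanings. At $\gamma=1/2$ the mean duration of an encounter diverges as $\epsilon\to0$. Normalization by $\overline T_\epsilon$ then gives a degenerate limit, although new encounters still begin at the rate $\kappa\epsilon$. The exponential law itself breaks down only for $\gamma>1$. For $\gamma\ge1$ the limits depend on the map only through $c$ and $\gamma$.

The proofs also explain the factor four at $\gamma=1$. Before the first meeting either orbit may land near the other, on either side of it. In the long time average, one orbit is much closer to $0$ than $\epsilon$. Only its partner lands, and only on one side.

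At fixed $\epsilon$, the first meeting has an exponential tail under $\mathbb P$ for every $\gamma$. To see this, choose $l$ with $\xi_l<\epsilon$. Any past word has the form $v0^j$, with $v$ complete or empty. By (F1), the next $l$ digits all vanish with conditional probability at least $C^{-1}\xi_{j+l}/\xi_j\ge C^{-1}(\sup F')^{-l}$. If this happens for both orbits, they meet.

By contrast, return times to $Y$ have a power-law tail for $\gamma>0$. This is a rigorous one-dimensional counterpart of the contrast found numerically in [1] for a sharply divided phase space. We make no claim about those area-preserving maps themselves. Rates of convergence and a closed formula for the law of $\Theta_\gamma$ also remain open.

## Appendix A. Distortion and the invariant density

Facts (F1)–(F4) are classical [13, 18–21]. We recall the arguments under our hypotheses.

**(F1).** Put $\theta=\max_{a\ge1}\sup f_a'<1$. Since $f_0'\le1$, we have $f_w'\le\theta^{\|w\|}$.

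The function $|(\log f_0')'|$ is integrable. It is $O(z^{\gamma-1})$ for $\gamma>0$ and bounded for $\gamma=0$. Hence $\log(f_0^i)'$ has uniformly bounded oscillation on each interval $[\xi_{l+1},\xi_l]$. In particular $(f_0^i)'\le C(\xi_i-\xi_{i+1})$ on $Y$.

For $a\ge1$ and $\gamma>0$, the chain rule gives

$$
|(\log(f_0^jf_a)')'|\le C+C\sum_i\xi_i^{\gamma-1}(\xi_i-\xi_{i+1})=:C_1<\infty .
$$

For $\gamma=0$ the same holds without the factor $\xi_i^{\gamma-1}$. Take $C_0=C_1/(1-\theta)$. The normalized operation $\rho\mapsto(\rho\circ f_0^jf_a)(f_0^jf_a)'$ then preserves $\mathcal C$, which proves (F1).

**(F2).** By the above, $F_*$ is a Gibbs–Markov map with full branches. Its transfer operator therefore has a spectral gap on Lipschitz functions for the symbolic metric [20]. This gives (F2).

**(F3).** Put $L_a\rho=(\rho\circ f_a)f_a'$ and $H=\sum_jL_0^jg$. The invariance of $g$ means that $\sum_{a\ge1}L_aH=g$. Also $L_0H=H-g$. Thus $H$ is invariant and $\int_YH=1$. The series converges locally uniformly on $(0,1]$ by the distortion bound, and uniformly if $\gamma=0$.

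The total mass is $\sum_j\int_0^{\xi_j}g$, which is finite exactly when $\gamma<1$. Furthermore $\int_{f_0(z)}^zH=\int_0^zg$. On $[f_0(z),z]$ all terms of the series vary by a factor $1+o(1)$, uniformly in $j$, as $z\to0$. For $\gamma>0$ it follows that $H(z)\sim g(0)z^{-\gamma}/c$.

**(F4).** Almost every orbit visits the finite measure set $Y$ infinitely often, so $F$ is conservative. A conservative aperiodic Markov map is exact if it has bounded distortion on the cylinders of a jump transformation (Schweiger's property) [19]. This applies to $F$.

By Lin's criterion [21, §1.3], exactness is equivalent to $L^1$ decay of the transfer operator on functions of integral zero. This property passes to $G$, first for differences of product densities and then by approximation.

## Appendix B. Proofs of the lemmas

**Proof of Lemma 1.** We may take $\ell$ to be an integer. Sum $\min(\varphi(x_{n+1}),\ell)$ over the times $n$ in the window for which $a_n\ne0$. The result is at most $2\ell$. By (F1), each summand has conditional expectation at least $C^{-1}\sum_{j<\ell}\xi_j$, given the digits up to $n$. The expected number of summands is therefore at most

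$$
C\ell\Big/\sum_{j<\ell}\xi_j\le C\beta(\ell).
$$

Using this bound twice gives the second moment estimate.

Now let $\gamma=1$, and truncate $\varphi$ at $m(\log m)^{1/2}$. The probability that one of the first $m$ terms changes is $O((\log m)^{-1/2})$. We have $\int_0^{\xi_l}g\sim g(0)/(cl)$. By (F2), the truncated sum therefore has mean asymptotic to $(g(0)/c)\,m\log m$.

Each truncated term has second moment $O(m(\log m)^{1/2})$. By (F1) and (F2), the covariance at lag $j\geq1$ is $O(\theta_1^j\log^2m)$. The variance of the sum is thus $o((m\log m)^2)$, which proves the first part of (8). The second part follows because $V_n\ge m$ exactly when $\sum_{j<m}\varphi(z_j)\le n$. $\square$

**Proof of Lemma 2.** Take $0<\delta\le\delta_0$ and put $K=[\delta,1)$. We first show that, almost everywhere,

$$
\sum_{j<n}1_K(x_j)1_K(y_j)=o(V_n(x)). \tag{B.1}
$$

The ergodic map $G$ preserves $\mu\times\mu$, so it is either conservative or totally dissipative [21, §1.1].

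- In the conservative case, (B.1) follows from Hopf's ratio ergodic theorem. Indeed $K\times K$ has finite measure, whereas $Y\times X$ has infinite measure.
- In the dissipative case, the left side is bounded almost everywhere, while $V_n(x)\to\infty$.

Now put $\omega_\delta(x)=\sup_{0<y<\delta}|\psi(x,y)-\psi_0(x)|$. For $y>0$,

$$
|\psi(x,y)-\psi_0(x)|\le\omega_\delta(x)+2\|\psi\|_\infty1_K(x)1_K(y).
$$

By dominated convergence, $\int\omega_\delta\,d\mu\to0$ as $\delta\to0$. Apply Hopf's theorem for $F$ to $\psi_0$ and $\omega_\delta$, use (B.1), and let $\delta\to0$ along a sequence. $\square$

**Proof of Lemma 3.** Statements of this kind are standard for Gibbs–Markov maps; compare [22]. Let $W_1,\dots,W_r\subset[0,\infty)$ be bounded intervals, and let $j_1<\dots<j_r$.

Since $\xi_{l+1}/\xi_l\to1$, each $\epsilon W_i$ can be approximated from inside and outside by unions of intervals $[\xi_{l+1},\xi_l)$, with error $o(\epsilon)$ in length. Whether $z_j$ lies in such a union is determined by the digits that precede the next landing.

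By (F1), the probability that $z_{j_i}\in\epsilon W_i$ for all $i$ is therefore always $O(\epsilon^r)$. By (F2), it equals $\prod_i\big(g(0)\epsilon|W_i|\big)+o(\epsilon^r)$ when $j_1$ and all the gaps $j_{i+1}-j_i$ exceed $\epsilon^{-1/2}$. The other tuples form a vanishing fraction of those with $j_r=O(1/\epsilon)$.

Hence the joint factorial moments of the counts in disjoint rectangles converge to those of independent Poisson variables. This proves $\Pi_\epsilon\Rightarrow\Pi$.

Now let $\gamma>1$, and use Skorokhod's representation to make the convergence almost sure. We have $\varphi(\epsilon u)/N\to u^{-\gamma}$ locally uniformly in $u>0$. Also $\varphi(z)\le Cz^{-\gamma}$, and the $z_j$ have uniformly bounded densities. Therefore

$$
\mathbb E\Big[N^{-1}\sum_{g(0)\epsilon j\le s}\varphi(z_j)\,1\{z_j\ge K\epsilon\}\Big]\le C(s+\epsilon)K^{1-\gamma}.
$$

Letting $K\to\infty$, we see that the rescaled starting time associated with each atom converges in probability to $\sigma(s-)$. A diagonal subsequence gives almost sure convergence for all atoms at once. $\square$

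## References

[1] Akaishi A, Hirata M, Yamamoto K and Shudo A 2011 Meeting time distributions in Bernoulli systems, arXiv:1103.5816

[2] Coelho Z and Collet P 1994 *Probab. Theory Relat. Fields* **99** 237

[3] Keller G and Liverani C 2009 *J. Stat. Phys.* **135** 519

[4] Faranda D, Ghoudi H, Guiraud P and Vaienti S 2018 *Nonlinearity* **31** 3326

[5] Haydn N and Vaienti S 2020 *Commun. Math. Phys.* **378** 149

[6] Aimino R, Caby T, Freitas J M and Sá Pinho D 2026 Distributional results for the shortest distance between trajectories of different dynamics, arXiv:2606.30998

[7] Haydn N 2025 Return times distribution of expanding maps, arXiv:2510.14298

[8] Rousseau J and Todd M 2022 Orbits closeness for slowly mixing dynamical systems, arXiv:2209.06594

[9] Bruin H and Oprocha P 2014 On "observable" Li-Yorke tuples for interval maps, arXiv:1406.5833

[10] Collet P, Galves A and Schmitt B 1992 *Ann. Inst. H. Poincaré Phys. Théor.* **57** 319

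[11] Zweimüller R 2008 *Fund. Math.* **198** 125

[12] Freitas A C M, Freitas J M, Todd M and Vaienti S 2016 *Stochastic Process. Appl.* **126** 3463

[13] Liverani C, Saussol B and Vaienti S 1999 *Ergod. Theory Dyn. Syst.* **19** 671

[14] Galves A and Schmitt B 1997 *Random Comput. Dyn.* **5** 337

[15] Haydn N, Lacroix Y and Vaienti S 2005 *Ann. Probab.* **33** 2043

[16] Lamperti J 1961 *Proc. Amer. Math. Soc.* **12** 724

[17] Bertoin J 1996 *Lévy Processes* (Cambridge: Cambridge University Press)

[18] Thaler M 1980 *Israel J. Math.* **37** 303

[19] Aaronson J, Denker M and Urbański M 1993 *Trans. Amer. Math. Soc.* **337** 495

[20] Aaronson J and Denker M 2001 *Stoch. Dyn.* **1** 193

[21] Aaronson J 1997 *An Introduction to Infinite Ergodic Theory* (Providence, RI: American Mathematical Society)

[22] Tyran-Kamińska M 2010 *Stoch. Dyn.* **10** 263
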